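\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cOE}{\mathcal{O}_{\mathcal{E}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Nbar}{\overline{\mathbf{N}}}
\newcommand{\fp}{\mathfrak{p}}
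\newcommand{\fq}{\mathfrak{q}}
\newcommand{\barfp}{\overline{\mathfrak{p}}}
\newcommand{\rgamma}{\mathbf{R}\Gamma}
\newcommand{\LBDP}{L_{\mathfrak{p}}^{\mathrm{BDP}}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[The Tamagawa number conjecture for anticyclotomic twists]
{A direct proof of Sano's theorem on the Tamagawa number conjecture for
anticyclotomic twists of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $2r$ on $\Gamma_0(N)$, let $p\nmid N$ be an odd
prime, and let $K$ be an imaginary quadratic field of class number one in which
the primes dividing $pN$ split. Sano showed that the main conjecture for the
Bertolini-Darmon-Prasanna $p$-adic $L$-function implies the Tamagawa number
conjecture for the non-zero central values that this function interpolates.
We give a simpler proof. We specialize the main conjecture at one character and
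compute the remaining local volume directly from a Wach module. The proof uses
neither local epsilon elements nor Euler systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The Tamagawa number conjecture of Bloch and Kato \cite{BK}, in the form given to
it in \cite{FP} and \cite{BF}, describes a special $L$-value through the
determinant of a Galois cohomology complex. A well-established way to attack it
is by descent from an Iwasawa main conjecture, as Burns-Greither \cite{BG} and
Huber-Kings \cite{HK} did for abelian fields.

Sano \cite{Sano} carried out such a descent for the Bertolini-Darmon-Prasanna
(BDP) $p$-adic $L$-function. He first builds a zeta element over the Iwasawa
algebra and then specializes it. The construction requires Kato's local epsilon
conjecture for an anticyclotomic deformation (available from \cite{LVZ}). It
also requires the action of Frobenius on the coefficients of the BDP function,
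which he determines using the Katz $p$-adic $L$-function and elliptic units. For
the vanishing of the Selmer groups he appeals to the Euler system arguments of
Castella-Hsieh \cite{CH} and Kobayashi.

The purpose of this article is to prove the same theorem without these three
ingredients.

\subsection{Main results}\label{sec setting}

Let $f\in S_{2r}(\Gamma_0(N))$ be a normalized newform with $r\geq1$ and Fourier
coefficients $a_n$, and let $p\nmid N$ be an odd prime. Fix
$\overline\QQ\subset\CC$ and $\iota_p:\overline\QQ\hookrightarrow\CC_p$. The
imaginary quadratic field $K$ is assumed to have class number one and odd
discriminant $-D_K<-3$, and to be split at all primes dividing $pN$. Write
$(p)=\fp\barfp$, with $\fp$ induced by $\iota_p$, and let $\Gamma$ be the Galois
group of the anticyclotomic $\ZZ_p$-extension of $K$.

We consider an anticyclotomic Hecke character $\chi$ of infinity type $(j,-j)$
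whose $p$-adic avatar, also written $\chi$, factors through $\Gamma$ and is
crystalline at $\fp$ and $\barfp$. Let $\cF$ be a number field containing the
$a_n$ and the values of $\chi$ on ideals. Let $F$ be its completion at
$\iota_p$, with ring of integers $\cO$ and uniformizer $\varpi$. The motives of
$f$ and $\chi$ are denoted by $M_f$ and $M(\chi)$.

\begin{theorem}[{= Theorem \ref{thm main}; Sano \cite[Thm. 1.1]{Sano}}]
\label{thm intro}
Suppose that $L(f,\chi^{-1},r)\neq0$. If the Iwasawa main conjecture for the BDP
$p$-adic $L$-function of $f$ holds, then so does the Tamagawa number conjecture
for $(M_f(r)\otimes M(\chi),\cO)$.
\end{theorem}

\begin{remark}
The hypotheses are those of \cite{Sano}. In particular, $f$ need not be
ordinary, $r$ and $j$ may be large compared with $p$, and nothing is assumed
about the residual representation. The unconditional result for elliptic curves
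in \cite[Cor. 1.4]{Sano} follows, as it does there, from the known cases of the
main conjecture.
\end{remark}

\subsection{Idea of the proof}

The conjecture asserts that two lattices in a line over $F$ coincide, so only
valuations matter. We therefore specialize at $\chi$ at the outset. Let $T$ be
the natural lattice in $V=V_f(r)\otimes\chi^{-1}$, and suppose $j\geq r$. The
main conjecture shows that localization at $\fp$ identifies the global and local
cohomology of $V$, which already forces the Selmer groups to vanish. It also
shows that the global and local determinant lattices differ by $\chi(\LBDP)$ and
Euler factors away from $p$.

What remains is to find the image of ${\det}^{-1}\rgamma(K_\fp,T)$ under the
dual exponential map. Let $\bN$ be the Wach module of $T$. We compare the
cyclotomic Iwasawa cohomology of $T$ with its submodule
$(\varphi^*\bN)^{\psi=1}$. On this submodule the dual exponential is, up to an
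Euler factor, evaluation of a power series at $0$, and the volume can be read
off. The error made in the comparison is the determinant of $g-1$ on
$\bN/\varphi^*\bN$, where $g$ generates the cyclotomic Galois group. This
determinant is a product of numbers $1-(1+p)^{-k}$, each a unit multiple of
$pk$. The factorials $(j-r)!\,(j+r-1)!$ arise in this way, and they cancel the
$\Gamma$-factors in $\chi(\LBDP)$.

\subsection{Related topics}

\subsubsection{Local Tamagawa numbers}
The statement of our local formula, Theorem \ref{thm local}, is not new. It is a
case of the conjecture $C_{\rm EP}$ of Fontaine and Perrin-Riou, proved for Tate
twists in \cite[\S4]{BK} and for all crystalline representations by Benois and
Berger \cite{BB}. Their proof passes through Perrin-Riou's exponential map, her
reciprocity law, her conjecture $\delta_{\ZZ_p}(V)$ and a descent. We use none
of these. We quote only the three basic facts on $(\varphi,\Gamma)$-modules in
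\S\ref{sec wach}, from which the work of \cite{BB} and \cite{LVZ} also starts.

The idea of studying Iwasawa cohomology through $(\varphi^*\bN)^{\psi=1}$ and
$(\varphi^*\bN)^{\psi=0}$ is taken from \cite{BB}. Lemma \ref{lem M} is a
variant of an argument of Berger \cite[App. A]{Ber03}, and Lemma \ref{lem P}(ii)
is a weak form of the freeness theorem for $(\varphi^*\bN)^{\psi=0}$ in
\cite[Thm. 3.5]{LLZ}. Our contribution is to observe that a short index
computation with these modules gives the volume directly.

\subsubsection{Descent and zeta elements}
Specializing the BDP main conjecture at a single character is the method of
Jetchev-Skinner-Wan \cite{JSW} and Castella \cite{Cas} in analytic rank one. The
reduction of the period computation to ${\bigwedge}^2M$, and the bases used in
\S\ref{sec periods}, follow \cite{Sano}. Sano's method produces in addition an
element over the Iwasawa algebra, related to Euler systems of rank two. Ours
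does not.

\subsection{General notation}

For $a,b\in\CC_p^\times$ we write $a\sim b$ when $|a|_p=|b|_p$. We put
$W:=\widehat\ZZ_p^{\rm ur}$. The Hodge-Tate weight of $\QQ_p(1)$ is $+1$. For a
finite place $v$, $I_v$ is the inertia group and ${\rm Fr}_v$ the arithmetic
Frobenius.

For a perfect complex $C$ of $\cO$-modules we abbreviate
$$\Delta(C):={\det}_\cO^{-1}(C)\subset{\det}_F^{-1}(C[1/p]).$$
This is multiplicative in exact triangles. If $C[1/p]$ has cohomology only in
degree one, then $\Delta(C)$ is a lattice in the top exterior power of
$H^1(C)[1/p]$. If $C$ has finite cohomology, then $\Delta(C)=\varpi^n\cO$ with
$n=\sum_i(-1)^i{\rm length}\,H^i(C)$. In particular, let $u$ be an endomorphism
of a finitely generated $\cO$-module $B$ which is bijective on $B[1/p]$. Then
\begin{equation}\label{eq index}
\Delta\big([B\xrightarrow{u}B]\big)=\det(u\mid B[1/p])\cdot\cO
\end{equation}
for the complex placed in degrees $1,2$. In degrees $0,1$ one gets the inverse.
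A linear map and the map it induces on top exterior powers have the same name.

\section{Statement of the main results}

We keep the notation of \S\ref{sec setting} and recall the two conjectures, with
the normalizations of \cite[\S2]{Sano}.

Let $A/K$ be the canonical elliptic curve with complex multiplication by
$\cO_K$. It descends to $\QQ$ and has good reduction outside $D_K$. Its Hecke
character $\psi_A$ belongs to the motive $h_1(A)=h^1(A)(1)$, which has rank one
with coefficients in $K$. Our hypotheses make the Hecke character $\chi$
unramified everywhere, so $\chi((a))=(a/\overline a)^j$. Since
$\psi_A((a))=\pm a$, we have $\chi=\psi_A^{2j}\,{\rm N}^{-j}$, where ${\rm N}$
is the norm. Thus $M(\chi)=h_1(A)^{\otimes2j}(-j)$. Put
$$M:=M_f(r)\otimes M(\chi),\qquad V:=V_f(r)\otimes F(\chi^{-1}),$$
where $V_f$ is the $p$-adic realization of $M_f$ \cite{Scholl}. We view $M$ as a
motive over $K$ with coefficients in $\cF$. Its realization at $\iota_p$ is
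$V^*(1)$, and $L(M,s)=L(f,\chi^{-1},s+r)$.

For $|j|<r$ the sign of the functional equation is $-1$, so the central value
vanishes \cite[p.~569]{CH}. Pull-back by the non-trivial automorphism of $K$
takes $h_1(A)$ to $h_1(A)^*(1)$, by the Weil pairing. Hence it takes $M(\chi)$
to $M(\chi^{-1})$ and $V$ to $V^*(1)$, and it takes the Tamagawa number
conjecture for $\chi$ to the one for $\chi^{-1}$. {\it From now on we therefore
assume $j\geq r$.}

Let $S$ be a finite set of places of $K$ containing $\infty$ and the divisors of
$pN$, and let $S_0$ consist of its finite places prime to $p$. Neither
conjecture below depends on $S$ (see \cite[\S3.4]{BF} and \cite[\S7.8]{Nek}).
The Euler factors of $M$ at $s=0$ are
\begin{align*}
E_v&:=\det(1-{\rm Fr}_v^{-1}\mid V^*(1)^{I_v}) &&(v\nmid p),\\
E_v&:=\det(1-\varphi\mid D_{{\rm cris},v}(V^*(1)))
=1-a_p\chi^{-1}(v)p^{-r}+\chi^{-2}(v)p^{-1} &&(v\mid p).
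\end{align*}
They are non-zero. For $v\nmid N$ this follows from Deligne's bound. For
$v\mid\ell\mid N$ we have $E_v=1-a_\ell\chi^{-1}(v)\ell^{-r}$ with
$|a_\ell|\leq\ell^{r-1}$. We set
$$L_S(f,\chi^{-1},r):=E_\fp E_{\barfp}\prod_{v\in S_0}E_v\cdot L(f,\chi^{-1},r).$$

\subsection{The Tamagawa number conjecture}\label{sec TNC}

At $\fp$ the representation $V$ is crystalline with Hodge-Tate weights $r-j$ and
$1-r-j$. The weights of $V^*(1)$ are thus positive at $\fp$ and non-positive at
$\barfp$. It follows that the tangent space $t(M)=H_{\rm dR}(M)/{\rm Fil}^0$ is
the component of the $\cF\otimes_\QQ K$-module $H_{\rm dR}(M)$ on which the two
actions of $K\subset\cF$ agree, and that
$$F\otimes_\cF t(M)=D_{{\rm cris},\fp}(V^*(1))=D_{{\rm cris},\fp}(V)^*.$$

Let $T\subset V$ be a stable lattice. Choose a basis $\gamma$ of
${\bigwedge}^2_\cF H_B(M)^+$ which generates ${\bigwedge}^2T^*(1)$ under
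$F\otimes_\cF H_B(M)^+\simeq V^*(1)$. Choose any basis $\delta$ of
${\bigwedge}^2_\cF t(M)$, and let
$\delta^*\in{\bigwedge}^2D_{{\rm cris},\fp}(V)$ be its dual. The period map
$\CC\otimes_\cF H_B(M)^+\to\CC\otimes_\cF t(M)$ sends $\gamma$ to
$\Omega_{\gamma,\delta}\,\delta$ for some $\Omega_{\gamma,\delta}\in\CC^\times$.

As in \cite{Sano}, the formulation presupposes the classical fact that
$L(f,\chi^{-1},r)/\Omega_{\gamma,\delta}$ lies in $\cF$. In view of Lemma
\ref{lem periods} below, this is Shimura's rationality theorem \cite{Shi}. (See
\cite[Thms. 5.4 and 5.5]{BDP}; the CM point of $X_0(N)$ that occurs is here
defined over $K$.)

\begin{conjecture}[The Tamagawa number conjecture for $(M,\cO)$]\label{TNC}
Suppose $L(f,\chi^{-1},r)\neq0$. Then $H^1_f(K,V)=H^1_f(K,V^*(1))=0$, the
complex $\rgamma(G_{K,S},V)$ has cohomology only in degree one, the map
$\exp^*\circ\,\loc_\fp:H^1(G_{K,S},V)\to D_{{\rm cris},\fp}(V)$ is bijective,
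and
\begin{equation}\label{eq TNC}
\exp^*\circ\,\loc_\fp\big(\Delta(\rgamma(G_{K,S},T))\big)
=\cO\cdot\frac{L_S(f,\chi^{-1},r)}{\Omega_{\gamma,\delta}}\,\delta^*.
\end{equation}
\end{conjecture}

This is \cite[Conj. 2.3]{Sano}, written as an equality of lattices.

\begin{remark}\label{rem choices}
The right side of \eqref{eq TNC} does not depend on $\gamma$ and $\delta$. The
choice of $T$ is also immaterial. Indeed, replace $T$ by a stable sublattice of
colength $n$. The left side is multiplied by $\varpi^n$, by Tate's global Euler
characteristic formula. So is the right side, because ${\bigwedge}^2T^*(1)$ is
multiplied by $\varpi^{-n}$.
\end{remark}

\subsection{The Iwasawa main conjecture}

Let $\cO_f$ be the ring of integers of $\QQ_p(\{\iota_p(a_n)\})$ and $T_f$ a
stable $\cO_f$-lattice in $V_f$. Put $\Lambda:=\cO_f[[\Gamma]]$ and
$\Lambda^{\rm ur}:=W\widehat\otimes\Lambda$. Let $\omega_A$ be a N\'eron
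differential of $A$ and $\gamma_A$ an $\cO_K$-basis of $H_1(A(\CC),\ZZ)$, and
put
$$\Omega_\infty:=\int_{\gamma_A}\omega_A,\qquad
\Omega:=\Omega_\infty^{4j}\Big(\frac{\sqrt{D_K}}{2\pi}\Big)^{2j-1}.$$
The BDP $p$-adic $L$-function $\LBDP\in\Lambda^{\rm ur}$ is constructed in
\cite{BDP}, \cite{Bra}, \cite{CH}. All we need is its defining interpolation
formula
\begin{equation}\label{eq BDP}
\chi(\LBDP)=\Omega_p^{4j}\,(j-r)!\,(j+r-1)!\;E_{\barfp}^2\,
\frac{L(f,\chi^{-1},r)}{\Omega},
\end{equation}
in which the $p$-adic CM period $\Omega_p$ is a unit of $W$.

Let $\TT:=\Lambda\otimes_{\cO_f}T_f(r)$, where $G_K$ acts on $\Lambda$ by the
inverse of the tautological character. For $v\in S_0$ let
$\rgamma_{/{\rm ur}}(K_v,-)$ be the cone of
$\rgamma(K_v^{\rm ur}/K_v,(-)^{I_v})\to\rgamma(K_v,-)$. The Selmer complex is
defined by the exact triangle
\begin{equation}\label{eq selmer}
\widetilde\rgamma_\fp(K,\TT)\to\rgamma(G_{K,S},\TT)\to
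\rgamma(K_\fp,\TT)\oplus\bigoplus_{v\in S_0}\rgamma_{/{\rm ur}}(K_v,\TT).
\end{equation}

\begin{conjecture}[{The Iwasawa main conjecture, \cite[Conj. 2.5]{Sano}}]
\label{IMC}
The complex $\widetilde\rgamma_\fp(K,\TT)$ becomes acyclic over the fraction
field $Q(\Lambda)$. If $\cL$ generates the resulting fractional ideal
${\det}_\Lambda^{-1}(\widetilde\rgamma_\fp(K,\TT))\subset Q(\Lambda)$, then
$\cL\in(\Lambda^{\rm ur})^\times\cdot\LBDP$.
\end{conjecture}

\begin{theorem}\label{thm main}
Suppose $L(f,\chi^{-1},r)\neq0$. If Conjecture \ref{IMC} holds, then so does
Conjecture \ref{TNC}.
\end{theorem}

\section{Proof}

We state the local formula in \S\ref{sec local}, recall what is needed about
Wach modules in \S\ref{sec wach}, and prove the formula in \S\ref{sec volume}.
The main conjecture is specialized in \S\ref{sec descent}. In
\S\ref{sec periods} we compute the periods and finish the proof.

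\subsection{The local volume}\label{sec local}

In \S\S\ref{sec local}--\ref{sec volume}, $V$ denotes any crystalline
$F$-representation of $G_{\QQ_p}$ with Hodge-Tate weights
$-h_1,\dots,-h_d\leq0$, and $T$ is a stable lattice in $V$. We put
$D:=D_{\rm cris}(V)$, $h:=\max_ih_i$ and $m:=\sum_ih_i$.

Let $t\in B_{\rm cris}$ be the period of a generator of $\ZZ_p(1)$. If $U$ is a
lattice in a crystalline character of weight $-n$, then $U(n)$ is unramified.
Hence
$$\cD(U):=(t^nW\otimes_{\ZZ_p}U)^{G_{\QQ_p}}\subset D_{\rm cris}(U[1/p])$$
is generated over $\cO$ by an element $t^ne$, where $e$ is a basis of
$W\otimes U$ over $W\otimes\cO$ and $\varphi(e)\in\cO^\times e$. The lattices
$\cD(U)$ are compatible with tensor products, duals and extension of $\cO$.

\begin{theorem}\label{thm local}
Assume $D^{\varphi=1}=0$. Then $H^i(\QQ_p,V)=0$ for $i\neq1$, the map
$\exp^*:H^1(\QQ_p,V)\to D$ is bijective, and
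$$\exp^*\big(\Delta(\rgamma(\QQ_p,T))\big)=
\frac{1}{h_1!\cdots h_d!}\cdot
\frac{\det(1-p^{-1}\varphi^{-1}\mid D)}{\det(1-\varphi\mid D)}\cdot
\cD\big({\textstyle\bigwedge}^dT\big).$$
\end{theorem}

\subsection{Wach modules}\label{sec wach}

Let $G:=\Gal(\QQ_p(\mu_{p^\infty})/\QQ_p)$, with cyclotomic character
$\kappa:G\simeq\ZZ_p^\times$. Since $p$ is odd, $G$ has a topological generator
$g$ with $\kappa(g)^{p-1}=1+p$. Let $R:=\cO[[X]]$, let $\cOE$ be the $p$-adic
completion of $R[1/X]$, and let $\cR\subset F[[X]]$ be the ring of series
converging on the open unit disc. On these rings $\varphi(1+X)=(1+X)^p$ and
$g(1+X)=(1+X)^{\kappa(g)}$. We have $t=\log(1+X)$, and we put
$q:=\varphi(X)/X$.

The $(\varphi,G)$-module $\bD$ of $T$ is free of rank $d$ over $\cOE$. Each
$x\in\bD$ is uniquely a sum $\sum_{a=0}^{p-1}(1+X)^a\varphi(x_a)$, and one sets
$\psi(x):=x_0$. The operator $\psi$ commutes with $G$. We use the following
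standard results.\footnote{The references work with $\ZZ_p$-coefficients, and
$\cO$ acts by functoriality. The elementary divisors in (B) are $G$-stable and
hence defined over $\QQ_p$. Forgetting the coefficients therefore repeats each
of them $[F:\QQ_p]$ times, just as it repeats the weights.}

\begin{itemize}
\item[(A)] (Fontaine; see \cite[\S\S II.1, II.3]{CC}.) The Iwasawa cohomology
complex $\rgamma_{\rm Iw}:=\rgamma(\QQ_p,\cO[[G]]\otimes T)$ has
$H^1=\bD^{\psi=1}$, $H^2=\bD/(\psi-1)\bD$, and no other cohomology.

\item[(B)] (Wach, Colmez, Berger; see
\cite[\S\S II.1, II.2, III.3 and Prop. III.2.1]{Ber04}.) There is a submodule
$\bN\subset\bD$, spanned over $R$ by an $\cOE$-basis of $\bD$ and stable under
$\varphi$ and $G$, such that $G$ acts trivially on $\Nbar:=\bN/X\bN$. The
$R$-span $\varphi^*\bN$ of $\varphi(\bN)$ contains $q^h\bN$. Moreover
$D=(\cR\otimes_R\bN)^G$, and the inclusion
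$\cR\otimes_FD\subset\cR\otimes_R\bN$ has elementary divisors
$(t/X)^{h_1},\dots,(t/X)^{h_d}$. In particular, reduction modulo $X$, written
$x\mapsto\overline x$, identifies the $\varphi$-modules $D$ and $\Nbar[1/p]$.

\item[(C)] (\cite[Thm. IV.2.1]{CC}, \cite[Thm. II.6]{Ber03}.) If
$y\in\bN\cap\bD^{\psi=1}$ has image $[y]$ in $H^1(\QQ_p,V)$, then
$\exp^*([y])=(1-p^{-1}\varphi^{-1})\overline y$.
\end{itemize}

\subsection{Computation of the volume}\label{sec volume}

We assume $D^{\varphi=1}=0$. For a finitely generated $\cO$-module $B$ with an
action of $G$, put
$$c(B):=\det(g-1\mid B[1/p]).$$
This applies to $\bN/\varphi^*\bN$, which is killed by the distinguished
polynomial $q^h$.

\begin{lemma}\label{lem det}\
\begin{itemize}
\item[(i)] ${\bigwedge}^d\Nbar=\cD({\bigwedge}^dT)$ and
$\det(\varphi\mid D)\sim p^m$.
\item[(ii)] $c(\bN/\varphi^*\bN)\sim p^m\,h_1!\cdots h_d!$.
\end{itemize}
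\end{lemma}

\begin{proof}
(i) Let $t^me$ generate $\cD({\bigwedge}^dT)$ as in \S\ref{sec local}. Then
$\varphi$ multiplies $t^me$ by $p^m$ times a unit, which is the second claim.
Let $b$ be an $R$-basis of ${\bigwedge}^d\bN$. By (B) we have
$t^me=u\,(t/X)^mb$ with $u\in\cR^\times=R[1/p]^\times$, so $X^me=ub$. Both $e$
and $b$ are $\cOE$-bases of ${\bigwedge}^d\bD$, the $(\varphi,G)$-module of
${\bigwedge}^dT$. Hence $u\in R[1/p]^\times\cap\cOE^\times=R^\times$, and $t^me$
reduces modulo $X$ to the basis $u(0)\overline b$ of ${\bigwedge}^d\Nbar$.

(ii) The $q$-adic completion of $R[1/p]$, and of $\cR$, is
$\widehat R=(\QQ_p(\mu_p)\otimes_{\QQ_p}F)[[t]]$. In this ring $X$ and
$\varphi(t/X)=pt/(qX)$ are units. Applying $\varphi$ to the inclusions
$(t/X)^h\cR\otimes\bN\subset\cR\otimes D\subset\cR\otimes\bN$, we get
$\widehat R\otimes\varphi^*\bN=\widehat R\otimes D$. By (B), therefore,
$$Q:=(\bN/\varphi^*\bN)[1/p]=(\widehat R\otimes\bN)/(\widehat R\otimes D)$$
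is isomorphic to $\bigoplus_i\widehat R/t^{h_i}$ as an $\widehat R$-module.

For $k\geq1$ put $d_k:=\#\{i:h_i\geq k\}$. The quotient $Q[t^k]/Q[t^{k-1}]$ of
torsion submodules has dimension $(p-1)d_k$ over $F$. It is a $G$-stable
$\widehat R$-submodule of
$$t^{-k}(\widehat R\otimes D)/t^{1-k}(\widehat R\otimes D)
=t^{-k}\QQ_p(\mu_p)\otimes_{\QQ_p}D.$$
By Galois descent it equals $t^{-k}\QQ_p(\mu_p)\otimes D_k$ for an $F$-subspace
$D_k\subset D$ of dimension $d_k$. The characteristic polynomial of $g$ on
$\QQ_p(\mu_p)$ is $x^{p-1}-1$, so $g-1$ has determinant $1-(1+p)^{-k}\sim pk$ on
$t^{-k}\QQ_p(\mu_p)$. Thus
$c(\bN/\varphi^*\bN)\sim\prod_{k\geq1}(pk)^{d_k}=p^m\,h_1!\cdots h_d!$.
\end{proof}

We now introduce three $G$-stable submodules of $\bD$:
$$\bM:=X^{-h-1}\bN,\qquad\bY:=(\varphi^*\bN)^{\psi=1},\qquad
\bP:=(\varphi^*\bN)^{\psi=0}=\bigoplus_{a=1}^{p-1}(1+X)^a\varphi(\bN).$$
We shall use twice that a map between $\varpi$-adically complete torsion-free
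$\cO$-modules is bijective if it is so modulo $\varpi$.

\begin{lemma}\label{lem M}
We have $\psi(\bM)\subset\bM$, and $\psi-1$ is bijective on $\bD/\bM$.
\end{lemma}

\begin{proof}
Since $X^{-n}q^{h-n}\bN\subset\varphi(X)^{-n}\varphi^*\bN$, we have
$$\psi(X^{-n}q^{h-n}\bN)\subset X^{-n}\bN\qquad(n\in\ZZ).$$
The case $n=h+1$ gives $\psi(\bM)\subset\bM$. Modulo $\varpi$ we have
$q\equiv X^{p-1}$, so for $n>h$ the operator $\psi$ maps $X^{-n-1}\bN$ into
$X^{-n}\bN+\varpi\bD$. Hence each element of $\bD/(\bM+\varpi\bD)$ is killed by
a power of $\psi$, and $\psi-1$ is bijective on this quotient. Finally,
$\bD/\bM\simeq(\cOE/R)^d$ is complete and torsion-free.
\end{proof}

\begin{lemma}\label{lem P}\
\begin{itemize}
\item[(i)] The map $\psi-1:\varphi^*\bN\to\bN$ is surjective. The map
$1-\varphi:\bY\to\bP$ is injective with finite cokernel.
\item[(ii)] The map $g-1$ is injective on $\bP$, and reduction modulo $X$
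induces an isomorphism $\bP/(g-1)\bP\simeq\varphi(\Nbar)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\varphi^n(X)\to0$ in the $(p,X)$-adic topology, $1-\varphi$ is
bijective on $X\bN$. On $\Nbar$ it is injective with finite cokernel, because
$D^{\varphi=1}=0$. So it is injective with finite cokernel on $\bN$. Now
$\varphi^*\bN=\varphi(\bN)\oplus\bP$, and
$$(\psi-1)(\varphi(x)+z)=(1-\varphi)x-z\qquad(x\in\bN,\ z\in\bP).$$
The image of $\psi-1$ therefore contains $X\bN$, and its reduction is
$(1-\varphi)\Nbar+\varphi(\Nbar)=\Nbar$. The same formula shows that
$\bY=\{x\in\bN:(1-\varphi)x\in\bP\}$. Hence $\bP/(1-\varphi)\bY$ embeds in the
finite module $\bN/(1-\varphi)\bN$.

(ii) The element $g$ permutes the $p-1$ summands of $\bP$ cyclically. So the
kernel and cokernel of $g-1$ on $\bP$ are those of $g^{p-1}-1$ on
$(1+X)\varphi(\bN)$. As $\kappa(g^{p-1})=1+p$, we have
$$(g^{p-1}-1)\big((1+X)\varphi(x)\big)=(1+X)\varphi(\theta x),\qquad
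\theta:=Xg^{p-1}+(g^{p-1}-1).$$
Moreover $(1+X)\varphi(x)$ reduces to $\varphi(\overline x)$, and $\varphi$ is
injective on $\Nbar$. It is therefore enough to show that $\theta:\bN\to X\bN$
is bijective.

Filter $\bN/\varpi\bN$ by the powers of $X$. The group $G$ acts on ${\rm gr}^n$
through $\kappa^n\bmod p$. Thus $g^{p-1}-1$ raises the filtration by one and
induces $G$-equivariant maps ${\rm gr}^n\to{\rm gr}^{n+1}$. These maps vanish,
since $\kappa\not\equiv1\bmod p$. Hence $\theta$ induces multiplication by $X$
from ${\rm gr}^n$ to ${\rm gr}^{n+1}$, which is bijective. So $\theta$ is
bijective modulo $\varpi$, and therefore bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}]
For a complex $C$ of $\cO[[G]]$-modules let $C_G$ be the cone of $g-1:C\to C$.
Then $(\rgamma_{\rm Iw})_G=\rgamma(\QQ_p,T)$. By (A), the inclusion
$\bY\subset\bD^{\psi=1}$ gives an exact triangle
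$\bY[-1]\to\rgamma_{\rm Iw}\to Z$.

By Lemma \ref{lem M}, $\psi-1$ has the same kernel and cokernel on $\bM$ as on
$\bD$. It restricts to a surjection $\varphi^*\bN\to\bN$ with kernel $\bY$. The
snake lemma gives an exact sequence
$$0\to H^1(Z)\to\bM/\varphi^*\bN\xrightarrow{\psi-1}\bM/\bN\to H^2(Z)\to0$$
of finitely generated $\cO$-modules. We have $c(\bM/\bN)\neq0$, because $G$ acts
on the graded pieces of $\bM/\bN$ through $\kappa^{-1},\dots,\kappa^{-h-1}$.
With Lemma \ref{lem det}(ii), this shows that $c$ is non-zero on all four terms.
So $Z_G$ has finite cohomology, and by \eqref{eq index} the ideal $\Delta(Z_G)$
is generated by
$$\frac{c(H^2(Z))}{c(H^1(Z))}=\frac{c(\bM/\bN)}{c(\bM/\varphi^*\bN)}
=\frac{1}{c(\bN/\varphi^*\bN)}.$$
Consequently $\bY[-1]_G\to\rgamma(\QQ_p,T)$ is a quasi-isomorphism after
inverting $p$, and
\begin{equation}\label{eq step1}
\Delta(\rgamma(\QQ_p,T))=(p^m\,h_1!\cdots h_d!)^{-1}\,\Delta(\bY[-1]_G).
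\end{equation}

Next, Lemma \ref{lem P} gives maps
$$\bY[-1]_G\xrightarrow{1-\varphi}\bP[-1]_G\simeq\varphi(\Nbar)[-1].$$
The cone of the first is $B[-1]_G$ for a finite module $B$, and
$\Delta(B[-1]_G)=\cO$ by \eqref{eq index}. Hence $\rgamma(\QQ_p,V)$ has
cohomology only in degree one, and $[y]\mapsto(1-\varphi)\overline y$ defines an
isomorphism $\rho:H^1(\QQ_p,V)\simeq D$ with
\begin{equation}\label{eq step2}
\rho\big(\Delta(\bY[-1]_G)\big)={\textstyle\bigwedge}^d\varphi(\Nbar)
=p^m\,\cD\big({\textstyle\bigwedge}^dT\big).
\end{equation}
The last equality is Lemma \ref{lem det}(i).

Finally, (C) says that $\exp^*=(1-p^{-1}\varphi^{-1})(1-\varphi)^{-1}\rho$. The
operator $1-p^{-1}\varphi^{-1}$ is invertible, because $\varphi$ preserves the
lattice $\Nbar$. The theorem follows from \eqref{eq step1} and \eqref{eq step2}.
\end{proof}

\subsection{Specialization of the main conjecture}\label{sec descent}

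We return to $V=V_f(r)\otimes F(\chi^{-1})$, and assume $L(f,\chi^{-1},r)\neq0$
and Conjecture \ref{IMC}. By Remark \ref{rem choices} we may take
$T=\TT\otimes_{\Lambda,\chi}\cO$. Put $D:=D_{{\rm cris},\fp}(V)$. Complex
conjugation exchanges $V$ with $V^*(1)$ and $\fp$ with $\barfp$. This and
duality give
\begin{equation}\label{eq euler}
\det(1-\varphi\mid D)=E_{\barfp}\neq0,\qquad
\det(1-p^{-1}\varphi^{-1}\mid D)=E_\fp.
\end{equation}
So Theorem \ref{thm local} applies to $V$ over $K_\fp=\QQ_p$, with $h_1=j-r$ and
$h_2=j+r-1$.

\begin{proposition}\label{prop descent}
The value $\chi(\cL)\in F^\times$ is defined, and $\chi(\cL)\sim\chi(\LBDP)$.
The map $\loc_\fp:\rgamma(G_{K,S},V)\to\rgamma(K_\fp,V)$ is a quasi-isomorphism,
and
$$\loc_\fp\big(\Delta(\rgamma(G_{K,S},T))\big)
=\chi(\cL)\prod_{v\in S_0}E_v\cdot\Delta(\rgamma(K_\fp,T)).$$
\end{proposition}

\begin{proof}
Let $\fq$ be the kernel of $\chi:\Lambda\to\cO$. Then $\Lambda_\fq$ is a
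discrete valuation ring whose residue field embeds in $F$. Write $\cL=x/y$ with
$x,y\in\Lambda$ not both in $\fq$. Conjecture \ref{IMC} says that $x=uy\LBDP$
with $u\in(\Lambda^{\rm ur})^\times$, and $\chi(\LBDP)\neq0$ by \eqref{eq BDP}.
So neither $\chi(x)$ nor $\chi(y)$ vanishes. Thus $\cL\in\Lambda_\fq^\times$ and
$\chi(\cL)\sim\chi(\LBDP)$.

Put $C:=\widetilde\rgamma_\fp(K,\TT)$ and
$C_\chi:=C\otimes^{\mathbf L}_{\Lambda,\chi}\cO$. Galois cohomology complexes
commute with this base change \cite[Prop. 1.6.5(3)]{FK}. So do the unramified
complexes, since $\TT^{I_v}=\Lambda\otimes T_f(r)^{I_v}$ for $v\in S_0$. Hence
\eqref{eq selmer} specializes to an exact triangle
\begin{equation}\label{eq triangle}
C_\chi\to\rgamma(G_{K,S},T)\to\rgamma(K_\fp,T)\oplus
\bigoplus_{v\in S_0}\rgamma_{/{\rm ur}}(K_v,T).
\end{equation}

For $v\in S_0$ the group $I_v$ has $p$-cohomological dimension one. So
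$\rgamma_{/{\rm ur}}(K_v,T)$ is the complex given by $1-{\rm Fr}_v$ on
$H^1(I_v,T)$, in degrees $1,2$. The space $H^1(I_v,V)=V(-1)_{I_v}$ is dual to
$V^*(1)^{I_v}$, so $1-{\rm Fr}_v$ has determinant $E_v\neq0$ on it. By
\eqref{eq index}, this complex has finite cohomology and
$\Delta(\rgamma_{/{\rm ur}}(K_v,T))=E_v\cO$.

We have $H^0(K_\fp,V)=H^2(K_\fp,V)=0$ by Theorem \ref{thm local}, and $G_{K,S}$
has $p$-cohomological dimension at most two. By \eqref{eq triangle},
$C_\chi[1/p]$ has cohomology only in degrees $1$ and $2$. The minimal free
complex representing $C\otimes_\Lambda\Lambda_\fq$ therefore lies in these two
degrees, and its differential is a matrix with entries in $\fq\Lambda_\fq$. The
matrix is square, since $C$ is acyclic over $Q(\Lambda)$. Its determinant
generates $\cL\Lambda_\fq=\Lambda_\fq$, so it must have size zero.

Thus $C$ is already acyclic over $\Lambda_\fq$. The resulting trivialization of
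its determinant commutes with base change to $Q(\Lambda)$ and to $F$. Hence
$C_\chi[1/p]$ is acyclic and $\Delta(C_\chi)=\chi(\cL)\cO$. Now apply $\Delta$
to \eqref{eq triangle}.
\end{proof}

\subsection{Comparison of periods}\label{sec periods}

\begin{lemma}\label{lem periods}
The bases $\gamma$ and $\delta$ of \S\ref{sec TNC} can be chosen so that
$\Omega_{\gamma,\delta}=\Omega$ and $\cO\delta^*=\cD({\bigwedge}^2T)$.
\end{lemma}

\begin{proof}
Poincar\'e duality gives a perfect alternating pairing on $M_f(r)$ with values
in $\cF(1)$. Hence
$${\textstyle\bigwedge}^2M\simeq\cF\otimes_Kh_1(A)^{\otimes4j}(1-2j).$$
Scale this isomorphism by an element of $\cF^\times$ so that it carries
${\bigwedge}^2T^*(1)$ onto $\cO\otimes T_\fp(A)^{\otimes4j}(1-2j)$.

Projection identifies $H_B(M)^+$ with the Betti realization of $M$ at the given
embedding $K\subset\CC$. Recall that $t(M)$ is the component of $H_{\rm dR}(M)$
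on which the two actions of $K$ agree. The period map is the comparison
isomorphism between these two spaces, and so it is compatible with tensor
operations. For $h_1(A)$ this isomorphism sends $\gamma_A$ to
$\Omega_\infty\omega_A^{-1}$, where $\omega_A^{-1}\in{\rm Lie}(A)$ is dual to
$\omega_A$. For $\QQ(1)$ it sends the Betti generator $\mathbf 1_B$ to $2\pi i$
times the de Rham generator $\mathbf 1_{\rm dR}$. Take
$$\gamma:=\gamma_A^{\otimes4j}\otimes\mathbf 1_B^{\otimes(1-2j)},\qquad
\delta:=(\omega_A^{-1})^{\otimes4j}\otimes
\big(\sqrt{-D_K}\cdot\mathbf 1_{\rm dR}\big)^{\otimes(1-2j)}.$$
Then $\gamma$ generates ${\bigwedge}^2T^*(1)$, and
$\Omega_{\gamma,\delta}=\Omega_\infty^{4j}(2\pi i/\sqrt{-D_K})^{1-2j}=\Omega$.

The $p$-adic comparison sends $\omega_A$ to the linear form
$x\mapsto\int_x\omega_A$ on $T_\fp(A)$, which is the Tate module of the formal
group $\widehat A$ at $\fp$. This integral is functorial in the formal group
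\cite[\S3]{Col}. As $A$ has good ordinary reduction at $\fp$, there is an
isomorphism $\widehat A\simeq\widehat{\mathbb G}_m$ over $W$. It takes
$\omega_A$ to a unit multiple of $dX/(1+X)$, whose period is $\pm t$. Hence
$\omega_A$ generates $\cD(T_\fp(A)^*)$. Also $\mathbf 1_{\rm dR}$ generates
$\cD(\ZZ_p(1))$, and $\sqrt{-D_K}$ is a $p$-adic unit. So $\delta$ generates
$\cD({\bigwedge}^2T^*(1))$, and its dual $\delta^*$ generates
$\cD({\bigwedge}^2T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Theorem \ref{thm local} and Proposition \ref{prop descent}, the complex
$\rgamma(G_{K,S},V)$ has cohomology only in degree one, and
$\exp^*\circ\,\loc_\fp$ is bijective. Since $\exp^*$ kills $H^1_f(K_\fp,V)$, we
get $H^1_f(K,V)=0$. Complex conjugation then gives $H^1_f(K,V^*(1))=0$.

Choose $\gamma$ and $\delta$ as in Lemma \ref{lem periods}. By Proposition
\ref{prop descent}, Theorem \ref{thm local} and \eqref{eq euler}, the left side
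of \eqref{eq TNC} is $\cO\cdot z\,\delta^*$, where
$$z:=\chi(\cL)\prod_{v\in S_0}E_v\cdot
\frac{E_\fp}{(j-r)!\,(j+r-1)!\;E_{\barfp}}\in F^\times.$$
Since $\chi(\cL)\sim\chi(\LBDP)$ and $\Omega_p$ is a unit, \eqref{eq BDP} gives
$$z\sim E_\fp E_{\barfp}\prod_{v\in S_0}E_v\cdot
\frac{L(f,\chi^{-1},r)}{\Omega}
=\frac{L_S(f,\chi^{-1},r)}{\Omega_{\gamma,\delta}}.$$
Both sides lie in $F^\times$, so their ratio is a unit of $\cO$. This proves
\eqref{eq TNC}.
\end{proof}

\end{document}
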